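\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\DeclareMathOperator{\hdim}{hdim}
\DeclareMathOperator{\hspec}{hspec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Frac}{Frac}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\Mat}{\mathsf{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
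\newcommand{\fp}{\mathfrak{p}}

\begin{document}

\title[Hausdorff dimension and linearity]{Hausdorff dimension and linearity \\ of pro-$p$ groups in characteristic zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Hausdorff dimension, Hausdorff spectrum, linear groups, pro-$p$ domains, lower $p$-series, $p$-adic analytic groups}

\subjclass[2020]{Primary 20E18; Secondary 20D15, 20G25, 22E20, 28A78}

\begin{abstract}
  Let $G$ be an infinite finitely generated pro-$p$ group. We prove that $G$ is linear over a pro-$p$ domain of characteristic zero if and only if, for some filtration series, the Hausdorff spectrum of $G$ is finite and no infinite closed subgroup has dimension~$0$. The main step holds for every $G$: given $\delta>0$, there is a representation of $G$ over a ring $\Z_p[\![t_1,\ldots,t_k]\!]$ whose kernel has exponent at most $\lvert Q \rvert^\delta$ in all but finitely many finite quotients $Q$ of~$G$. This also gives a linearity criterion for finitely generated discrete groups that involves only the orders of elements in finite quotients.

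  For the lower $p$-series we deduce that the analytic subgroups of any $G$ have only finitely many Hausdorff dimensions, that $G$ is $p$-adic analytic if and only if no infinite closed subgroup has dimension~$0$, and that a soluble $G$ is $p$-adic analytic if and only if its spectrum is finite. The last two results settle cases left open by Klopsch, Thillaisundaram and Zugadi-Reizabal.
\end{abstract}

\maketitle

%%%%%

\section{Introduction}

Let $p$ be a prime. This paper is about what Hausdorff dimension can tell us about the structure of a pro-$p$ group, and in particular about its linear representations.

\smallskip

Let $G$ be an infinite finitely generated pro-$p$ group. By a \emph{filtration series} of $G$ we mean a chain $\cS \colon G = G_0 \supseteq G_1 \supseteq \ldots$ of open normal subgroups with trivial intersection. By \cite{BaSh97}, the \emph{Hausdorff dimension} of a closed subgroup $H$ for the associated metric is
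\[
  \hdim_G^\cS(H) = \varliminf_{i \to \infty} \frac{\log_p \lvert HG_i : G_i \rvert}{\log_p \lvert G : G_i \rvert}.
\]
The dimension is \emph{strong} if the lower limit is a limit, and the set $\hspec^\cS(G)$ of all these numbers is the \emph{Hausdorff spectrum}. The standard choices for $\cS$ include the $p$-power series, the Frattini series, the dimension subgroup series and the \emph{lower $p$-series} $\cL$, given by $P_1(G) = G$ and $P_{n+1}(G) = P_n(G)^p [P_n(G),G]$.

Barnea and Shalev \cite[Thms.~1.1 and~1.3]{BaSh97} found two properties of $p$-adic analytic pro-$p$ groups with respect to the $p$-power series: the spectrum is finite, and only finite subgroups have dimension~$0$. They showed that the second property characterises analytic groups, and asked whether the first does. Klopsch, Thillaisundaram and Zugadi-Reizabal \cite{KlThZu19} carried these theorems over to the Frattini and dimension subgroup series. De las Heras, Klopsch and Thillaisundaram \cite{HeKlTh24} proved that analytic groups also have finite spectrum with respect to~$\cL$, and in \cite{HeKlTh24,HeKlTh25} they draw attention to the general problem of explaining why a spectrum is finite.

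For an arbitrary filtration series, finiteness alone says little: every group $G$ that maps onto $\Z_p$ has spectrum $\{0,1\}$ for a series that neglects the kernel \cite[Prop.~2.1]{KlThZu19}. The second property of Barnea and Shalev excludes such series. Our main result identifies the groups that have both properties for some filtration series. Recall that a \emph{pro-$p$ domain} is a complete Noetherian local domain whose residue field is finite of characteristic~$p$. The basic examples in characteristic zero are the rings
\[
  A_k = \Z_p[\![t_1,\ldots,t_k]\!], \qquad k \in \N_0.
\]
A pro-$p$ group is \emph{linear} over a pro-$p$ domain $R$ if it is isomorphic to a closed subgroup of $\GL_m(R)$ for some~$m$.

\begin{theorem} \label{thm:linear}
  For an infinite finitely generated pro-$p$ group $G$ the following are equivalent.
  \begin{enumerate}
  \item The group $G$ is linear over a pro-$p$ domain of characteristic zero.
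  \item There is a filtration series $\cS$ such that $\hspec^\cS(G)$ is finite and every infinite closed subgroup $H$ satisfies $\hdim_G^\cS(H) > 0$.
  \item There are a filtration series $\cS$ and $c>0$ such that every infinite closed subgroup $H$ satisfies $\hdim_G^\cS(H) \ge c$.
  \end{enumerate}
  If these conditions hold, then $\cS$ can be chosen so that, in addition, all closed subgroups have strong dimension in $\{0, \frac{1}{D}, \ldots, \frac{D-1}{D}, 1\}$, for some $D \in \N$.
\end{theorem}

This class is much larger than that of the analytic groups; for instance, it contains the pro-$p$ wreath product $\Z_p \wr \Z_p$ and the first congruence subgroup of $\mathsf{SL}_3(A_k)$. By a theorem of Jaikin-Zapirain \cite[Thm.~2.1]{Ja06}, one can always take the ring in (1) to be $\Z_p[\![t_1,t_2]\!]$.

The difficulty in Theorem~\ref{thm:linear} is to produce a representation from purely numerical information. We do this by means of the following result, which involves no filtration series. We write $\ex(P)$ for the exponent of a finite group~$P$.

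\begin{theorem} \label{thm:exponent}
  Let $G$ be a finitely generated pro-$p$ group and let $\delta>0$. Then there are $m \in \N$, $k \in \N_0$ and a continuous homomorphism $\rho \colon G \to \GL_m(A_k)$ whose kernel $N$ satisfies
  \[
    \ex(NV/V) \le \lvert G : V \rvert^{\delta}
  \]
  for all but finitely many open normal subgroups $V$ of~$G$.
\end{theorem}

Thus elements of polynomially large order in finite quotients are always detected by a linear representation in characteristic zero. For discrete groups we obtain a linearity criterion.

\begin{corollary} \label{cor:discrete}
  A finitely generated group is linear over a field of characteristic zero if and only if there are a finite-index subgroup $\Gamma$, a prime $p$ and $c>0$ such that every non-trivial $x \in \Gamma$ has order at least $\lvert Q \rvert^c$ in arbitrarily large finite $p$-quotients $Q$ of~$\Gamma$.
\end{corollary}

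Lubotzky's criterion \cite{Lu88} asks for a single residual chain whose quotients have uniformly bounded rank. In Corollary~\ref{cor:discrete} there is no condition on ranks, and the quotients may depend on~$x$. Other related results are Segal's theorem \cite{Se96}, which gives linearity modulo a nilpotent normal subgroup, over a finite product of fields, for finitely generated groups that are residually finite soluble of bounded rank, and the work of Pyber and Segal \cite{PySe07} on groups in which \emph{all} finite quotients have polynomially large exponent.

Theorem~\ref{thm:exponent} also applies to filtration series that do have infinite subgroups of dimension~$0$.

\begin{corollary} \label{cor:arbitrary}
  Let $G$ be an infinite finitely generated pro-$p$ group.
  \begin{enumerate}
  \item An element $x \in G$ generates a closed subgroup of positive dimension with respect to some filtration series if and only if $x$ has infinite order in some $p$-adic analytic quotient of~$G$.
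  \item Suppose that $\hspec^\cS(G)$ is finite or, more generally, has $0$ as an isolated point. Then $G$ has a closed normal subgroup $N$ such that $G/N$ is linear over some $A_k$ and $\hdim_G^\cS(B) = 0$ for every soluble closed subgroup $B$ of~$N$.
  \end{enumerate}
\end{corollary}

We now turn to the lower $p$-series. In \cite{HeKlTh24}, every $p$-adic analytic pro-$p$ group of dimension $d$ is assigned rational \emph{growth rates} $0 < \xi_1 \le \ldots \le \xi_d \le 1$, and the dimensions of its closed subgroups are shown to be of the form $(\sum_j \varepsilon_j \xi_j)/(\sum_j \xi_j)$ with $\varepsilon_j \in \{0,1\}$. We extend this to the analytic subgroups of every finitely generated pro-$p$ group.

\begin{theorem} \label{thm:lower}
  Let $G$ be an infinite finitely generated pro-$p$ group. Put $\ell_n = \log_p \lvert G : P_n(G) \rvert$ and $\tau = \varliminf n/\ell_n$. Then $G$ has a closed normal subgroup $N$ such that $G/N$ is $p$-adic analytic and the following hold.
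  \begin{enumerate}
  \item We have $\log_p \ex \bigl( NP_n(G)/P_n(G) \bigr) = o(\ell_n)$ as $n \to \infty$.
  \item If $G$ is not $p$-adic analytic, then $\hdim_G^\cL(N) > 0$.
  \item If $G/N$ has dimension $d \ge 0$ and growth rates $\xi_1, \ldots, \xi_d$, then every $p$-adic analytic closed subgroup $H$ of $G$ satisfies
    \[
      \hdim_G^\cL(H) \in \bigl\{ \tau \cdot (\varepsilon_1 \xi_1 + \ldots + \varepsilon_d \xi_d) \mid \varepsilon_1, \ldots, \varepsilon_d \in \{0,1\} \bigr\}.
    \]
  \end{enumerate}
\end{theorem}

\begin{corollary} \label{cor:characterisation}
  An infinite finitely generated pro-$p$ group $G$ is $p$-adic analytic if and only if $\hdim_G^\cL(H) > 0$ for every infinite closed subgroup~$H$.
\end{corollary}

\begin{corollary} \label{cor:soluble}
  Let $G$ be an infinite finitely generated soluble pro-$p$ group. If $G$ is not $p$-adic analytic, then $\hspec^\cL(G)$ contains an interval $[0,\eta]$ with $\eta>0$. Hence $G$ is $p$-adic analytic if and only if $\hspec^\cL(G)$ is finite.
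\end{corollary}

For the other three standard series mentioned above, the corresponding results are \cite[Thm.~1.9]{KlThZu19} and \cite[Thm.~1.7]{KlThZu19}, and in both cases the lower $p$-series was left open there. The obstacle is that a procyclic subgroup of a non-analytic group can have positive dimension with respect to~$\cL$. Theorem~\ref{thm:lower} shows that this is always due to one analytic quotient. We do not address the original question of Barnea and Shalev for insoluble groups.

\medskip

\noindent \textit{Notation.} Subgroups of pro-$p$ groups are closed unless stated otherwise. We write $\rk(G)$ for the rank of $G$, that is, the supremum of the minimal numbers of generators $\mathrm{d}(H)$ of its subgroups~$H$. Rank is subadditive in extensions, and a pro-$p$ group is $p$-adic analytic if and only if its rank is finite \cite{DDMS99}. The terms of the Frattini series are $\Phi^0(G) = G$ and $\Phi^{j+1}(G) = \Phi(\Phi^j(G))$, and $\gamma_j(G)$ denotes the $j$th term of the lower central series. The $p$-adic valuation is~$v_p$. In order to treat all primes at once, we put $q = p^2$ throughout.

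\medskip

\noindent \textit{Organisation.} In Section~\ref{sec:finite} we show that a finite $p$-group has bounded rank modulo a normal subgroup of relatively small exponent. In Section~\ref{sec:lie} we attach Lie algebras to the resulting quotients of $G$, assemble them into one Lie algebra over a Noetherian ring, and prove Theorem~\ref{thm:exponent} and Corollary~\ref{cor:discrete}. Section~\ref{sec:arbitrary} contains the proofs of Theorem~\ref{thm:linear} and Corollary~\ref{cor:arbitrary}. Section~\ref{sec:lower} deals with the lower $p$-series; it is the only part that uses~\cite{HeKlTh24}.

%%%%%

\section{Exponent and rank in finite \texorpdfstring{$p$}{p}-groups} \label{sec:finite}

We need two standard facts on powerful groups; see \cite[Prop.~1.16, Thms.~2.7 and~2.9, Lem.~2.11, Prop.~2.12]{DDMS99}. Both pass from finite $p$-groups to pro-$p$ groups of finite rank. For $r \in \N$ put $\lambda(r) = \lceil \log_2 r \rceil + 1$.
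\begin{itemize}
\item[(F1)] If $P$ is a finite $p$-group with $\rk(P) \le r$, then $\Phi^j(P)$ is powerful for all $j \ge \lambda(r)$.
\item[(F2)] If $W$ is a powerful finite $p$-group, then $\rk(W) = \mathrm{d}(W)$. The groups $\Phi^j(W) = P_{j+1}(W) = W^{p^j}$ are powerful and consist of $p^j$th powers of elements of~$W$. The indices $\lvert W^{p^j} : W^{p^{j+1}} \rvert$ do not increase with~$j$, and $[P_i(W),P_j(W)] \subseteq P_{i+j}(W)$.
\end{itemize}

The first lemma is an elementary variant of Schur's theorem on central quotients.

\begin{lemma} \label{lem:schur}
  Let $C$ be a finite $p$-group such that $\Phi^b(C)$ is central. Then $\ex([C,C]) \le p^{2b}$.
\end{lemma}

\begin{proof}
  We use induction on $b$, the case $b=0$ being clear. Put $B = \Phi^{b-1}(C)$. For $x,y \in B$, the elements $x^p$ and $[x,y]$ are central, so $[x,y]^p = [x^p,y] = 1$. Thus $\ex([B,B]) \le p$. For $x \in B$ and $g \in C$ we have $[x,g]^p \equiv [x^p,g] = 1$ modulo $[B,B]$. Hence $\ex([B,C]) \le p^2$, and the induction hypothesis applies to $C/[B,C]$.
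\end{proof}

\begin{proposition} \label{pro:finite}
  For every $\delta>0$ there are $r_0, n_0 \in \N$ such that every group $P$ of order $p^n$, with $n \ge n_0$, has a normal subgroup $K$ with
  \[
    \ex(K) \le p^{\delta n} \qquad \text{and} \qquad \rk(P/K) \le r_0.
  \]
\end{proposition}

\begin{proof}
  We may assume that $\delta \le 1$. Put
  \[
    r = \lfloor 4/\delta \rfloor, \qquad a = \lceil \delta n/4 \rceil, \qquad b = \lambda(n) + a.
  \]
  The group $W = \Phi^{\lambda(n)}(P)$ is powerful by (F1). Let $R = W^{p^a} = \Phi^b(P)$. By (F2) we have $(a+1) \, \mathrm{d}(R) \le n$, so $\rk(R) = \mathrm{d}(R) \le r$. Let $C$ be the centraliser of $R$ in~$P$.

  We first bound the rank of $P/C$. The normal subgroups $R_j = W^{p^{ja}}$ satisfy $R_1 = R$ and $R_{r+1} = 1$, and by (F2) the sections $B_j = R_j/R_{j+1}$ are abelian for $j \ge 1$. Each of them has rank at most~$r$. An automorphism of $B_j$ lifts to a free $\Z_p$-module on a minimal generating set, so $\Aut(B_j)$ is a section of $\GL_r(\Z_p)$. The latter group has finite rank, say $r'$; see \cite[Thm.~5.2]{DDMS99}.

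  Let $C_j$ be the centraliser of $R/R_j$ in $P$, so that $C_1 = P$ and $C_{r+1} = C$. Let $y_1, \ldots, y_r$ generate~$R$. On the kernel of $C_j \to \Aut(B_j)$, the map
  \[
    g \mapsto \bigl( [y_1,g] R_{j+1}, \ldots, [y_r,g] R_{j+1} \bigr)
  \]
  is a homomorphism to $B_j \times \ldots \times B_j$ with kernel $C_{j+1}$. Hence $\rk(C_j/C_{j+1}) \le r' + r^2$, and $\rk(P/C) \le r(r'+r^2)$.

  Now $\Phi^b(C) \subseteq R \cap C$ is central in $C$, so $\ex([C,C]) \le p^{2b}$ by Lemma~\ref{lem:schur}. The group
  \[
    K = \{ x \in C \mid x^{p^b} \in [C,C] \}
  \]
  is normal in $P$ and has exponent at most $p^{3b}$. For large $n$ we have $3b \le \delta n$. Finally, $C/K$ is isomorphic to the group of $p^b$th powers in $C/[C,C]$, which is a section of~$R$. Thus we may take $r_0 = r(r'+r^2)+r$.
\end{proof}

%%%%%

\section{Lie algebras and linear representations} \label{sec:lie}

The quotients supplied by Proposition~\ref{pro:finite} have unbounded nilpotency class, so the Lazard correspondence for finite $p$-groups does not apply to them. We set up an approximate substitute, with an error that is linear in the class.

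Let $\cA$ be the $p$-adic completion of the free associative algebra $\Z_p\langle X_1, \ldots, X_s \rangle$, and let $\ff \subseteq \cA$ be the closure of the free Lie algebra on $X_1, \ldots, X_s$. In each degree, the free Lie algebra is a direct summand of the free associative algebra. Consequently, $\ff \cap p^j \cA = p^j \ff$ for all $j$, and $\ff$ contains every element of $\cA$ whose homogeneous components are Lie polynomials over~$\Q_p$. For this, and for the theorems of Magnus and Witt used below, see \cite[Chap.~5]{MaKaSo76}.

The maps $\exp$ and $\log$ are inverse bijections between $q\cA$ and $1+q\cA$. For $s=2$, the Baker--Campbell--Hausdorff formula therefore gives
\[
  X_1 * X_2 := q^{-1} \log \bigl( \exp(qX_1) \exp(qX_2) \bigr) \in \ff.
\]
Call a $\Z_p$-Lie algebra $\fh$ \emph{complete} if it is complete and separated in its $p$-adic topology; torsion is allowed. Elements of $\ff$ can be evaluated at tuples in a complete Lie algebra $\fh$, and the operation $*$ turns $\fh$ into a group $\fh^*$, because the group axioms hold in $\ff$ for $s=3$. The $n$th power of $Y \in \fh^*$ is $nY$, and homomorphisms of complete Lie algebras are also homomorphisms of the associated groups.

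Let $F$ be the free pro-$p$ group on $x_1, \ldots, x_s$. For $j \ge 2$, the groups $(1+q\cA)/(1+p^j\cA)$ are nilpotent of $p$-power exponent, and hence locally finite. So $x_i \mapsto \exp(qX_i)$ defines a continuous homomorphism $F \to 1+q\cA$. By the theorems of Magnus and Witt, the induced map
\[
  F \to \Q_p\langle X_1, \ldots, X_s \rangle / (\text{terms of degree} > c)
\]
has kernel $\gamma_{c+1}(F)$ for each $c \in \N$. In particular, we may regard $F$ as a subgroup of $1+q\cA$, and we have a continuous homomorphism
\[
  \varphi \colon F \to \ff^*, \qquad w \mapsto q^{-1} \log w.
\]
In the next two results $c \in \N$ is fixed, and bars denote images in the truncated algebra displayed above.

\begin{lemma} \label{lem:span}
  Let $R$ be a subgroup of $F$ and let $\Lambda$ be the $\Z_p$-span of $\log \bar R$. Then $\exp(p^{c+1}\Lambda) \subseteq \bar R$.
\end{lemma}

\begin{proof}
  Since $R$ is closed under $p$-adic powers, every element of $\Lambda$ has the form $\log \bar u_1 + \ldots + \log \bar u_n$ with $u_i \in R$. Consider the algebra $\Q_p\langle b_1, \ldots, b_n \rangle$ modulo terms of degree greater than~$c$. In it, let $E$ be the closed group generated by the elements $z_i = 1+b_i$, and let $\mathfrak{l}$ be the $\Q_p$-Lie algebra generated by the $\log z_i$. The algebra homomorphism $b_i \mapsto \bar u_i - 1$ maps $E$ into $\bar R$, so it suffices to prove that
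  \[
    g = \exp \bigl( p^{c+1} (\log z_1 + \ldots + \log z_n) \bigr)
  \]
  lies in~$E$. The element $p^{c-1} \log z_i$ has coefficients in $\Z_p$, because $v_p(j) \le c-1$ for $1 \le j \le c$. Hence $g$ belongs to the subgroup $\tilde E \supseteq E$ of $\exp(\mathfrak{l})$ consisting of the elements with coefficients in~$\Z_p$.

  We show that $\tilde E = E$. Suppose that $h \in \tilde E$ and that $h-1$ has no terms of degree less than~$j$. Its component of degree $j$ equals that of $\log h \in \mathfrak{l}$, so it is a Lie polynomial in $b_1, \ldots, b_n$. Having integral coefficients, it is a $\Z_p$-combination of Lie monomials, and is therefore the component of degree $j$ of some $h' \in \gamma_j(E)$. Replacing $h$ by $h (h')^{-1}$ increases $j$, and after at most $c$ steps we arrive at~$1$.
\end{proof}

\begin{proposition} \label{pro:approximate}
  Let $H = \langle h_1, \ldots, h_s \rangle$ be a finite $p$-group of class at most $c$ in which each $[h_i,h_j]$ is a $p^3$th power. Then there are a $\Z_p$-Lie algebra
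  \[
    \fh = \Z_p Y_1 + \ldots + \Z_p Y_s \qquad \text{with} \qquad [\fh,\fh] \subseteq p\fh
  \]
  and a homomorphism $H \to \fh^*$, $h_i \mapsto Y_i$, whose kernel has exponent at most $p^{3c+1}$.
\end{proposition}

\begin{proof}
  Let $R$ be the kernel of $F \to H$, $x_i \mapsto h_i$. It contains $\gamma_{c+1}(F)$, and it contains elements $r_{ij} = [x_i,x_j] \, y_{ij}^{\, p^3}$ with $y_{ij} \in F$. We have $x_i \equiv 1+qX_i$ modulo $pq\cA$ and $y_{ij}^{\, p^3} \equiv 1$ modulo $pq^2\cA$. From $[x_i,x_j] = 1 + x_i^{-1} x_j^{-1} (x_ix_j - x_jx_i)$ we get $r_{ij} \equiv 1 + q^2 [X_i,X_j]$ modulo $pq^2\cA$. Consequently,
  \[
    Z_{ij} = q^{-2} \log r_{ij} \in [X_i,X_j] + p\ff.
  \]
  Let $I$ be the closed ideal of $\ff$ generated by $\varphi(R)$ and the $Z_{ij}$. Put $\fh = \ff/I$ and $Y_i = X_i + I$. Then $\fh/p\fh$ is abelian, and so it is spanned by the images of the~$Y_i$. As $\fh$ is complete, the $Y_i$ span $\fh$ over~$\Z_p$. Clearly $\varphi$ induces a homomorphism $H \to \fh^*$.

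  To bound its kernel, let $\Lambda$ be the $\Z_p$-span of $\log \bar R$. The generators of $I$ have images in $q^{-2}\Lambda$. Hence $\bar I$ is spanned over $\Z_p$ by elements
  \[
    (\ad \bar X_{i_1}) \cdots (\ad \bar X_{i_l})(Z) \qquad \text{with $l \ge 0$ and $Z \in q^{-2}\Lambda$;}
  \]
  no closure is needed, since $\bar\ff$ is a finitely generated $\Z_p$-module. The operator $D_i \colon Z \mapsto \bar x_i Z \bar x_i^{-1} - Z$ raises the lowest degree, and it preserves $\Lambda$ because $R$ is normal. Furthermore,
  \[
    \ad \bar X_i = q^{-1} \log(1+D_i) = \sum_{j \ge 1} \frac{(-1)^{j-1}}{qj} D_i^{\, j}, \qquad \text{where } v_p(qj) \le 2j.
  \]
  So when a product of operators $\ad \bar X_i$ is expanded, each monomial of length $t$ in $D_1, \ldots, D_s$ has its coefficient in $p^{-2t}\Z_p$. Monomials of length at least $c$ annihilate~$\Lambda$. It follows that
  \[
    \bar I \subseteq p^{-2(c-1)} q^{-2} \Lambda = p^{-2c} q^{-1} \Lambda.
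  \]
  If $w \in F$ satisfies $\varphi(w) \in I$, then $\log \bar w \in p^{-2c}\Lambda$. By Lemma~\ref{lem:span}, we conclude that $w^{p^{3c+1}} \in R \, \gamma_{c+1}(F) = R$.
\end{proof}

Next we represent Lie algebras over power series rings. Changes of the coefficient ring and Ado's theorem have been used in a similar spirit to prove linearity of analytic groups over pro-$p$ domains; see \cite{Ja06,CaZo23}. We use that a non-zero element of $A_k$ does not vanish identically on $(p\Z_p)^k$, and Cohen's theorem that every pro-$p$ domain of characteristic zero is a finitely generated module over a subring isomorphic to some $A_k$; see \cite[Thm.~29.4]{Ma86}.

\begin{lemma} \label{lem:denominator}
  Let $0 \ne \Delta \in A_k$. There is an injective $\Z_p$-algebra endomorphism $\psi$ of $A_k$ that maps the maximal ideal into $pA_k$ and satisfies $\psi(\Delta) \in p^v A_k^\times$ for some $v \in \N_0$. It extends to an embedding $A_k[1/\Delta] \to A_k[1/p]$.
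\end{lemma}

\begin{proof}
  Choose $\mathbf{a} = (a_1, \ldots, a_k) \in (p\Z_p)^k$ with $\Delta(\mathbf{a}) \ne 0$, put $v = v_p(\Delta(\mathbf{a}))$, and let $\psi$ be the substitution $t_j \mapsto a_j + p^{v+1} t_j$. It is injective, being a translation followed by a rescaling, and $\psi(\Delta) \equiv \Delta(\mathbf{a})$ modulo $p^{v+1}A_k$.
\end{proof}

\begin{lemma} \label{lem:ado}
  Let $S$ be a power series ring in finitely many variables over $\Z_p$, and let $\fg$ be an $S$-Lie algebra that is finitely generated as an $S$-module. Then there are $e,k,m,v$ and a homomorphism of $\Z_p$-Lie algebras $\pi \colon \fg \to \Mat_m(A_k[1/p])$ such that
  \[
    p^e \ker \pi = 0 \qquad \text{and} \qquad \pi(p^v \fg) \subseteq \Mat_m(A_k).
  \]
\end{lemma}

\begin{proof}
  The $p$-power torsion in $\fg$ is an ideal, and it is annihilated by some $p^e$ since $S$ is Noetherian. Factoring it out, we may assume that $\fg$ is torsion-free and non-zero, and we look for an injective~$\pi$. Take a primary decomposition $0 = \bigcap_\fp M_\fp$ in the $S$-module $\fg$, where $\fp$ runs through the finitely many associated primes. None of these contains~$p$. Choose $n$ such that $\fp^n \fg \subseteq M_\fp$ for all~$\fp$.

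  Fix $\fp$. By Cohen's theorem, and by lifting variables to $S$, there is a homomorphism from some $A = A_k$ to $S$ such that $A \to S/\fp$ is injective and finite. Then $\fg/\fp^n\fg$ is an $A$-Lie algebra and a finitely generated $A$-module. Non-zero elements of $A$ act injectively on $\fg/M_\fp$. Hence the kernel of the natural map
  \[
    \fg \to \Frac(A) \otimes_A (\fg/\fp^n\fg)
  \]
  lies in $M_\fp$. The target is a finite-dimensional Lie algebra over a field of characteristic zero, so it has a faithful matrix representation by Ado's theorem. The matrices that represent elements of $\fg$ have a common denominator $\Delta \in A$. Applying Lemma~\ref{lem:denominator} to their entries, we obtain a representation of $\fg$ with entries in $p^{-v}A$, for some $v$, and with kernel contained in~$M_\fp$. The direct sum of these representations, taken over the largest of the rings $A_k$ that occur, is injective.
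\end{proof}

\begin{proposition} \label{pro:family}
  Let $G$ be a finitely generated pro-$p$ group and let $r, \kappa \in \N$ with $\kappa \ge 2$. Then there are a continuous homomorphism $\rho \colon G \to \GL_m(A_k)$, for suitable $m$ and $k$, and a constant $e$ such that
  \[
    \ex \bigl( (\ker \rho) K / K \bigr) \le p^{e+4} \, \lvert G:K \rvert^{3/\kappa}
  \]
  for every open normal subgroup $K$ of $G$ with $\rk(G/K) \le r$.
\end{proposition}

\begin{proof}
  Let $u_1, \ldots, u_s$ generate the open subgroup $U = \Phi^{\lambda(r)+\kappa}(G)$, and let $R_U$ be the kernel of $F \to U$, $x_i \mapsto u_i$. Let $S$ be the power series ring over $\Z_p$ in variables $T_{ijl}$, for $1 \le i<j \le s$ and $1 \le l \le s$. Let $\fg_0$ be the $S$-Lie algebra with generators $X_1, \ldots, X_s$ and relations
  \[
    [X_i,X_j] = \sum_{l=1}^s T_{ijl} X_l \qquad \text{for $i<j$.}
  \]
  It is spanned over $S$ by its generators. Thus $\fg_0$ and its quotients by $S$-ideals are complete, and there is a natural homomorphism $\ff \to \fg_0$. Let $\fg$ be the quotient of $\fg_0$ by the $S$-Lie ideal generated by the image of $\varphi(R_U)$. Then $\varphi$ induces a homomorphism
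  \[
    \theta \colon U \to \fg^*
  \]
  which is continuous for the $p$-adic topology on~$\fg$.

  Choose $\pi$, $e$ and $v$ as in Lemma~\ref{lem:ado}. The subgroup $U_1 = \theta^{-1}(p^v\fg)$ is open in $G$, and
  \[
    \rho_1(u) = \exp \bigl( q \, \pi(\theta(u)) \bigr), \qquad u \in U_1,
  \]
  defines a continuous representation of $U_1$ over $A_k$, by the definition of~$*$. Let $\rho$ be the representation of $G$ induced from $\rho_1$. Every $x \in \ker \rho$ lies in $\ker \rho_1$, so it satisfies
  \begin{equation} \label{equ:kernel}
    x \in U \qquad \text{and} \qquad \theta(x^{p^e}) = p^e \theta(x) = 0.
  \end{equation}

  Now let $K$ be as in the statement, of index $p^n > 1$. By (F1) the group $W = \Phi^{\lambda(r)}(G/K)$ is powerful, and the image of $U$ in $G/K$ is $H = W^{p^\kappa} = P_{\kappa+1}(W)$. By (F2), we have $\gamma_j(H) \subseteq P_{j(\kappa+1)}(W)$ for all~$j$. So $H$ has class at most $c = \lceil n/\kappa \rceil$. Moreover, each element of $[H,H]$ has the form $w^{p^{2\kappa+1}}$ with $w \in W$, and is therefore the $p^3$th power of an element of~$H$.

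  Apply Proposition~\ref{pro:approximate} to $H$ and the images of $u_1, \ldots, u_s$. In the resulting Lie algebra $\fh$ we can write $[Y_i,Y_j] = \sum_l a_{ijl} Y_l$ with $a_{ijl} \in p\Z_p$. The substitution $T_{ijl} \mapsto a_{ijl}$ makes $\fh$ an $S$-Lie algebra, and $X_i \mapsto Y_i$ defines a homomorphism $\fg_0 \to \fh$. This homomorphism annihilates the image of $\varphi(R_U)$, because $F \to \fh^*$ factors through~$U$. Hence the composite $U \to H \to \fh^*$ factors through~$\theta$. By \eqref{equ:kernel}, each $x \in \ker \rho$ satisfies $x^{p^{e+3c+1}} \in K$. Since $3c+1 \le 3n/\kappa + 4$, the result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exponent}]
  Take $r_0$ and $n_0$ from Proposition~\ref{pro:finite}, applied with $\delta/2$. Choose an integer $\kappa \ge \max\{2, 12/\delta\}$, and take $\rho$ and $e$ from Proposition~\ref{pro:family}, applied with $r_0$ and~$\kappa$. Put $N = \ker \rho$. If $V$ is an open normal subgroup of index $p^n$ with $n \ge n_0$, there is a normal subgroup $K \supseteq V$ with $\rk(G/K) \le r_0$ and $\ex(K/V) \le p^{\delta n/2}$. Hence
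  \[
    \ex(NV/V) \le \ex(NK/K) \, \ex(K/V) \le p^{e + 4 + 3\delta n/4}.
  \]
  This is at most $p^{\delta n}$ for large $n$, and $G$ has only finitely many open subgroups of each index.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:discrete}]
  Suppose that $\Gamma$, $p$ and $c$ exist. Apply Theorem~\ref{thm:exponent} to the pro-$p$ completion of $\Gamma$, with $\delta = c/2$. No non-trivial element of $\Gamma$ can map into $\ker \rho$. So $\Gamma$ is linear over $\Frac(A_k)$, and an induced representation shows the same for the whole group.

  Conversely, a finitely generated linear group in characteristic zero embeds into $\GL_m(\Z_p)$ for suitable $m$ and $p$; see \cite{Lu88}. Let $\Gamma$ be its intersection with $1+q\Mat_m(\Z_p)$. The reduction of $\Gamma$ modulo $p^n$ is a $p$-group of order at most $p^{m^2n}$, and a fixed non-trivial $x \in \Gamma$ has order $p^{n-O(1)}$ in it. So we may take $c = 1/(2m^2)$.
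\end{proof}

%%%%%

\section{Hausdorff spectra with respect to arbitrary filtration series} \label{sec:arbitrary}

In this section $G$ is an infinite finitely generated pro-$p$ group. Given a representation $\rho \colon G \to \GL_m(A_k)$ and $\mathbf{a} \in (p\Z_p)^k$, we write $\rho_\mathbf{a} \colon G \to \GL_m(\Z_p)$ for the specialisation at~$\mathbf{a}$. Its image is $p$-adic analytic. Finite subgroups of $\GL_m(\Z_p)$ embed into $\GL_m(\Z/q\Z)$, so there is $e_m \in \N$, depending only on $m$ and $p$, such that for all $x \in G$,
\begin{equation} \label{equ:specialise}
  \text{if every $\rho_\mathbf{a}(x)$ has finite order, then } \rho(x)^{p^{e_m}} = 1.
\end{equation}

We begin by constructing filtration series from representations. The formula below extends that of Barnea and Shalev \cite[Thm.~1.1]{BaSh97}, with the dimension of a generic specialisation in place of the analytic dimension.

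\begin{proposition} \label{pro:filtration}
  Let $\rho \colon G \to \GL_m(A_k)$ be continuous with infinite image, and let $U$ be an open normal subgroup with $\rho(U) \subseteq 1+q\Mat_m(A_k)$. For a subgroup $H$ of $G$, let $D(H)$ be the dimension of the $\Frac(A_k)$-span of $\log \rho(H \cap U)$. Then there is a filtration series of $G$ with respect to which every subgroup $H$ has strong dimension $D(H)/D(G)$.
\end{proposition}

\begin{proof}
  For $i \in \N$ put $\mathbf{a}_i = (p^i, p^{i^2}, \ldots, p^{i^k})$ and $\rho_i = \rho_{\mathbf{a}_i}$. Every non-zero $f \in A_k$ satisfies
  \begin{equation} \label{equ:generic}
    v_p(f(\mathbf{a}_i)) = O(i^k) \qquad \text{as $i \to \infty$.}
  \end{equation}
  This is clear for $k=0$. For $k \ge 1$ write $f = t_k^{\, j} (g + t_k h)$ with $0 \ne g \in A_{k-1}$ and $h \in A_k$. By induction, $v_p(g(\mathbf{a}_i)) < i^k$ for large $i$, and \eqref{equ:generic} follows.

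  Put $G_0 = G$. Given $G_{i-1}$, put $V_i = G_{i-1} \cap P_i(G)$, choose an integer $n_i \ge 2$ with $n_i \ge i \, (i^k + \log_p \lvert G:V_i \rvert)$, and set
  \[
    G_i = \{ g \in V_i \mid \rho_i(g) \equiv 1 \bmod p^{n_i} \}.
  \]
  This defines a filtration series. Since $D(G) \ge 1$, it suffices to show that each subgroup $H$ satisfies
  \begin{equation} \label{equ:size}
    \log_p \lvert HG_i : G_i \rvert = D(H) \, n_i + o(n_i).
  \end{equation}

  Fix $H$ and put $D = D(H)$. For given $i$, write
  \[
    M = \Mat_m(\Z_p), \qquad B = \rho_i(H \cap U), \qquad B_j = B \cap (1+p^jM) \quad \text{for $j \ge 2$.}
  \]
  The left-hand side of \eqref{equ:size} differs from $\log_p \lvert B : B_{n_i} \rvert$ by at most $\log_p \lvert G:U \rvert + \log_p \lvert G:V_i \rvert = o(n_i)$. Let $L$ be the intersection of $M$ with the $\Q_p$-span of $\log B$. Specialisation does not increase the rank of a matrix, so $L$ has rank at most~$D$. The map $b \mapsto p^{-j} \log b$ induces an embedding
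  \begin{equation} \label{equ:layer}
    B_j/B_{j+1} \to L/pL.
  \end{equation}
  Hence $\log_p \lvert B : B_{n_i} \rvert \le D n_i$.

  For the lower bound we may assume $D \ge 1$. Independently of $i$, choose $h_1, \ldots, h_D \in H \cap U$ such that the $D \times m^2$ matrix with rows $\log \rho(h_l)$ has a non-zero $D \times D$ minor $f \in A_k$. Let $i$ be large, so that $v = v_p(f(\mathbf{a}_i))$ is finite. Then $L$ has rank $D$, and by Cramer's rule $p^vL$ lies in the $\Z_p$-span of the elements $Z_l = \log \rho_i(h_l)$. Let $j \ge 2v+2$ and $Z \in L$. Writing $p^jZ = \sum_l \alpha_l Z_l$ with $\alpha_l \in p^{j-v}\Z_p$, we obtain
  \[
    \rho_i(h_1^{\alpha_1} \cdots h_D^{\alpha_D}) \equiv 1 + p^jZ \pmod{p^{2(j-v)}M}.
  \]
  As $2(j-v) > j$, the map \eqref{equ:layer} is onto. Thus $\log_p \lvert B : B_{n_i} \rvert \ge D (n_i - 2v - 2)$. By \eqref{equ:generic} we have $v = o(n_i)$, which proves \eqref{equ:size}.
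\end{proof}

The next lemma comes from the proof of \cite[Thm.~1.3]{BaSh97}. We repeat the short argument, which works for any filtration series.

\begin{lemma} \label{lem:torsion}
  Let $\cS$ be a filtration series of $G$. Every infinite torsion subgroup $N$ of $G$ contains an infinite subgroup $H$ with $\hdim_G^\cS(H) = 0$.
\end{lemma}

\begin{proof}
  By Zelmanov's theorem \cite{Ze92}, torsion pro-$p$ groups are locally finite. Put $H_1 = 1$. Given a finite subgroup $H_j$ of $N$, choose an index $i(j)$, larger than the previous ones, with $H_j \cap G_{i(j)} = 1$ and $\lvert H_j \rvert^j \le \lvert G : G_{i(j)} \rvert$. Obtain the finite group $H_{j+1}$ by adjoining a non-trivial element of $N \cap G_{i(j)}$ to~$H_j$. The closure $H$ of $\bigcup_j H_j$ is infinite, and $HG_{i(j)} = H_jG_{i(j)}$ for all~$j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
  Suppose that (1) holds, say $G \subseteq \GL_m(R)$. By Cohen's theorem, $R$ is finite over a subring $A = A_k$, with maximal ideal $\fm$, say. Multiplication on $\Frac(R)$ represents $R$ faithfully and $A$-linearly by matrices over $\Frac(A)$ with a common denominator. Lemma~\ref{lem:denominator} now gives $n$, $v$ and an injective ring homomorphism $\iota \colon R \to \Mat_n(A[1/p])$ such that
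  \[
    \iota(\fm^j R) \subseteq p^{j-v} \Mat_n(A) \qquad \text{for all $j \ge 0$.}
  \]
  The ideals $\fm^jR$ are open in~$R$. Hence the open normal subgroup $U$ of $G$, consisting of the elements congruent to $1$ modulo $\fm^{v+2}R$, embeds continuously into $1+q\Mat_{mn}(A)$. The induced representation of $G$ is faithful, and its restriction to $U$ is a direct sum of conjugates of this embedding. So Proposition~\ref{pro:filtration} applies. We have $D(H) = 0$ only if $H \cap U = 1$, and then $H$ is finite. This proves (2) and the last assertion of the theorem.

  Clearly (2) implies (3). Suppose that (3) holds, and let $N$ be the kernel of the representation $\rho$ from Theorem~\ref{thm:exponent}, for $\delta = c/2$. Every procyclic subgroup of $N$ has dimension at most $c/2$, and is therefore finite. By Lemma~\ref{lem:torsion}, the group $N$ is finite. Choose a finite quotient of $G$ into which $N$ embeds. The direct sum of $\rho$ and the regular representation of this quotient is faithful, and (1) follows.
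\end{proof}

For soluble subgroups we use a variant of the construction of intervals in \cite[Sec.~5]{KlThZu19}.

\begin{lemma} \label{lem:interval}
  Let $\cS \colon G_i$, $i \in \N_0$, be a filtration series of $G$, let $B$ be a soluble subgroup, and put
  \[
    \delta = \varlimsup_{i \to \infty} \frac{\log_p \ex(BG_i/G_i)}{\log_p \lvert G:G_i \rvert}.
  \]
  If $0 < \alpha < \hdim_G^\cS(B)$, then some subgroup of $B$ has dimension in $[\alpha, \alpha+\delta]$.
\end{lemma}

\begin{proof}
  There are consecutive terms $M \subseteq B_1$ of the derived series of $B$ with $\hdim_G^\cS(M) \le \alpha < \hdim_G^\cS(B_1)$, and we may assume that the first inequality is strict. Choose $i_0$ such that
  \begin{equation} \label{equ:zorn}
    \log_p \lvert HG_i:G_i \rvert \ge \alpha \log_p \lvert G:G_i \rvert \qquad \text{for all $i \ge i_0$}
  \end{equation}
  holds for $H = B_1$. By compactness, this condition passes to intersections of chains of closed subgroups. Hence there is a minimal subgroup $H$ between $M$ and $B_1$ that satisfies it.

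  Suppose that the abelian group $H/M$ is finitely generated. Take a chain $M = H_0 \subseteq \ldots \subseteq H_t = H$ with procyclic factors. Then $\lvert H_{j+1}G_i : H_jG_i \rvert \le \ex(BG_i/G_i)$, so the dimension increases by at most $\delta$ at each step. The first $H_j$ of dimension at least $\alpha$ is as required.

  Otherwise $H/M\Phi(H)$ is infinite. For each $n$, there is then a maximal open subgroup $H'$ of $H$ that contains $M$ but not $H \cap G_n$. We have $H'G_i = HG_i$ for $i \le n$. By the minimality of $H$, the group $H'$ violates \eqref{equ:zorn} at some $i>n$. For this $i$ we get $\log_p \lvert HG_i:G_i \rvert < \alpha \log_p \lvert G:G_i \rvert + 1$. Hence $\hdim_G^\cS(H) = \alpha$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:arbitrary}]
  (1) Suppose that $x$ generates a subgroup of dimension $c>0$, and take $\rho$ from Theorem~\ref{thm:exponent} for $\delta = c/2$. Passing to an open subgroup does not change the dimension, so $\rho(x)$ has infinite order. By \eqref{equ:specialise}, so does some $\rho_\mathbf{a}(x)$. Conversely, $p$-adic analytic pro-$p$ groups are linear over $\Z_p = A_0$, by \cite[Thm.~7.19]{DDMS99}, so Proposition~\ref{pro:filtration} provides a suitable filtration series.

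  (2) Suppose that the spectrum does not meet $(0,c)$, where $c>0$. Let $N$ be the kernel in Theorem~\ref{thm:exponent} for $\delta = c/3$. A soluble subgroup of $N$ of positive dimension would have dimension at least $c$, and Lemma~\ref{lem:interval} would produce a point of the spectrum in $[c/3, 2c/3]$.
\end{proof}

%%%%%

\section{Analytic quotients and the lower \texorpdfstring{$p$}{p}-series} \label{sec:lower}

We first collect what we need from \cite{HeKlTh24}. Let $Q$ be a $p$-adic analytic pro-$p$ group of dimension $d \ge 1$ with growth rates $\xi_1 \le \ldots \le \xi_d$. Put
\[
  \xi(Q) = \xi_1 \qquad \text{and} \qquad \sigma(Q) = \xi_1 + \ldots + \xi_d,
\]
and let $e$ be the number of indices $j$ with $\xi_j = \xi_1$.
\begin{itemize}
\item[(L1)] There are a uniform open normal subgroup $U$ of $Q$, a minimal generating system $x_1, \ldots, x_d$ of $U$ and integers $t(n) = \xi_1 n + O(1)$ such that $P_n(Q) \subseteq U^{p^{t(n)}}$ for large $n$, and $x_j$ has order at most $p^{\xi_j n + O(1)}$ modulo $P_n(Q)$; see \cite[Thm.~1.2]{HeKlTh24}. In particular, every element of infinite order has order at least $p^{\xi_1 n - O(1)}$ modulo $P_n(Q)$.
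\item[(L2)] We have $\log_p \lvert Q:P_n(Q) \rvert = \sigma(Q) n + O(1)$. For every subgroup $H$ of $Q$ there are $\varepsilon_j \in \{0,1\}$ with $\log_p \lvert HP_n(Q):P_n(Q) \rvert = (\sum_j \varepsilon_j \xi_j) n + o(n)$; see \cite[Cor.~1.3 and Thm.~1.5]{HeKlTh24}.
\item[(L3)] We have $e \xi_1 \ge 1$.
\end{itemize}
To see (L3), recall that the $\xi_j$ are obtained in \cite{HeKlTh24} as the growth rates of the lower $p$-series of the Lie lattice of $U$, regarded as a $Q$-module. By \cite[Prop.~2.4]{HeKlTh24}, or trivially if $e=d$, this lattice has a submodule of rank $e$ whose own lower $p$-series has all growth rates equal to~$\xi_1$. The $n$th term of that series has index $p^{e\xi_1 n + O(1)}$, and the series descends strictly.

\begin{lemma} \label{lem:jump}
  Let $Q$ be a $p$-adic analytic pro-$p$ group and let $\bar Q = Q/M$ be an infinite quotient. If $\xi(Q) < \xi(\bar Q)$, then $\sigma(Q) \ge \sigma(\bar Q) + 1$.
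\end{lemma}

\begin{proof}
  We use the notation above for~$Q$. By (L1), applied to $Q$ and to $\bar Q$, the elements $x_1, \ldots, x_e$ have finite order modulo~$M$. Choose $s$ such that their $p^s$th powers lie in~$M$. As $U$ is uniform, for large $n$ the products
  \[
    x_1^{\, p^s a_1} \cdots x_e^{\, p^s a_e} \in M, \qquad 0 \le a_1, \ldots, a_e < p^{t(n)-s},
  \]
  are distinct modulo $U^{p^{t(n)}}$, and hence modulo $P_n(Q)$. Using (L3) we get
  \[
    \log_p \lvert Q:P_n(Q) \rvert - \log_p \lvert \bar Q:P_n(\bar Q) \rvert = \log_p \lvert MP_n(Q):P_n(Q) \rvert \ge n - O(1).
  \]
  The claim follows from (L2).
\end{proof}

From now on $G$ is an infinite finitely generated pro-$p$ group, $P_n = P_n(G)$ and $\ell_n = \log_p \lvert G:P_n \rvert$. Note that $\ell_n \ge n-1$.

\begin{proposition} \label{pro:bounded}
  If $\beta = \varliminf \ell_n/n$ is finite, then the $p$-adic analytic quotients of $G$ have bounded dimension.
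\end{proposition}

\begin{proof}
  We may assume that $G$ has infinite analytic quotients. By (L2), each such quotient $Q$ satisfies $\sigma(Q) \le \beta$. Choose one, say $\bar Q$, such that $\sigma(Q) < \sigma(\bar Q) + 1$ for all the others. Any analytic quotient of $G$ is an image of an analytic quotient $Q$ that also maps onto $\bar Q$; to see this, intersect the two kernels. Lemma~\ref{lem:jump} gives $\xi(Q) \ge \xi(\bar Q)$. Hence $\dim(Q) \le \sigma(Q)/\xi(Q) \le \beta/\xi(\bar Q)$.
\end{proof}

\begin{lemma} \label{lem:positive}
  Let $N$ be an infinite normal subgroup of $G$ such that $Q = G/N$ is $p$-adic analytic. Then $\hdim_G^\cL(N) > 0$.
\end{lemma}

\begin{proof}
  If $Q$ is finite, then $N$ has dimension $1$, so assume that $d = \dim(Q) \ge 1$. Choose $j_0$ such that $\Phi^j(Q)$ is uniform for all $j \ge j_0$ and such that $j_0 + f \ge \lambda(\rk(Q)+f)$ for all $f \in \N$; see \cite[Thm.~4.2]{DDMS99}.

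  Let $f \in \N$. As $N$ is infinite, it contains a normal subgroup $N_f$ of $G$ with $\lvert N:N_f \rvert = p^f$. The group $E = G/N_f$ has rank at most $\rk(Q)+f$. So $W = \Phi^{j_0+f}(E)$ is powerful, and it maps onto a uniform group of dimension $d$ with kernel of order at most~$p^f$. The numbers $d_j = \log_p \lvert W^{p^j}:W^{p^{j+1}} \rvert$ therefore satisfy
  \[
    d_0 \ge d_1 \ge \ldots \ge d \qquad \text{and} \qquad \sum_{j=0}^f (d_j - d) \le f.
  \]
  Hence $d_j = d$ for $j \ge f$. Thus $T = W^{p^f} = \Phi^{j_0+2f}(E)$ is uniform, and so torsion-free \cite[Thm.~4.5]{DDMS99}. In particular, $T$ meets $N/N_f$ trivially. Furthermore,
  \[
    \log_p \lvert E:T \rvert = f + \log_p \lvert Q:\Phi^{j_0+2f}(Q) \rvert \le Cf
  \]
  for an integer $C$ that is independent of~$f$. It follows that $P_{Cf+1}(E) \subseteq T$, and so $N \cap P_{Cf+1} \subseteq N_f$.

  We conclude that $\log_p \lvert NP_n:P_n \rvert \ge n/C - O(1)$. Since $\log_p \lvert G:NP_n \rvert = O(n)$ by (L2), the dimension of $N$ is positive.
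\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
  If $\ell_n/n \to \infty$, we take $N = G$. Then (1) holds because $\ex(G/P_n) \le p^{n-1}$.

  Otherwise Proposition~\ref{pro:bounded} allows us to choose $N$ such that $G/N$ is analytic of the largest possible dimension. Let $\delta>0$ and take $\rho \colon G \to \GL_m(A_k)$ from Theorem~\ref{thm:exponent}. For every $\mathbf{a} \in (p\Z_p)^k$, the group $G/(N \cap \ker \rho_\mathbf{a})$ is analytic, so it has the same dimension as $G/N$. Hence $\rho_\mathbf{a}(N)$ is finite. By \eqref{equ:specialise}, we have $x^{p^{e_m}} \in \ker \rho$ for all $x \in N$, and therefore
  \[
    \log_p \ex(NP_n/P_n) \le e_m + \delta \ell_n \qquad \text{for large $n$.}
  \]
  As $\delta$ was arbitrary, (1) holds in this case too.

  If $G$ is not analytic, then $N$ is infinite, and (2) follows from Lemma~\ref{lem:positive}.

  For (3), let $H$ be a subgroup of rank at most $r \in \N$. We have
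  \[
    \lvert HP_n:P_n \rvert = \lvert HNP_n:NP_n \rvert \cdot \lvert (H \cap NP_n)P_n:P_n \rvert.
  \]
  By (F1) and (F2), a finite $p$-group of rank at most $r$ and exponent $p^s$ has order at most $p^{r(\lambda(r)+s)}$. So (1) shows that the logarithm of the second factor is $o(\ell_n)$. By (L2), applied to $G/N$, the logarithm of the first factor is $(\sum_j \varepsilon_j \xi_j) n + o(n)$ for suitable $\varepsilon_j \in \{0,1\}$; this is also true, with an empty sum, if $G/N$ is finite. Dividing by $\ell_n$ and taking the lower limit, we obtain~(3).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:characterisation}]
  If $G$ is analytic, then every infinite subgroup contains an element of infinite order, and has positive dimension by (L1) and (L2). Suppose that $G$ is not analytic. Then the subgroup $N$ in Theorem~\ref{thm:lower} is infinite, and all its procyclic subgroups have dimension~$0$. Either one of them is infinite, or $N$ is a torsion group and Lemma~\ref{lem:torsion} applies.
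\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:soluble}]
  Suppose that $G$ is not analytic and let $N$ be as in Theorem~\ref{thm:lower}. Then $\eta = \hdim_G^\cL(N)$ is positive, and Lemma~\ref{lem:interval} applies to $B = N$ with $\delta = 0$. Thus $[0,\eta] \subseteq \hspec^\cL(G)$. If $G$ is analytic, its spectrum is finite by \cite[Thm.~1.5]{HeKlTh24}.
\end{proof}

%%%%%

\begin{thebibliography}{99}

\bibitem{BaSh97} Y.~Barnea and A.~Shalev, \emph{Hausdorff dimension, pro-$p$ groups, and Kac--Moody algebras}, Trans. Amer. Math. Soc. \textbf{349} (1997), 5073--5091.

\bibitem{CaZo23} M.~Casals-Ruiz and A.~Zozaya, \emph{Linearity of compact $R$-analytic groups}, arXiv:2311.13516.

\bibitem{DDMS99} J.~D.~Dixon, M.~P.~F.~du Sautoy, A.~Mann and D.~Segal, \emph{Analytic pro-$p$ groups}, 2nd ed., Cambridge University Press, Cambridge, 1999.

\bibitem{HeKlTh24} I.~de las Heras, B.~Klopsch and A.~Thillaisundaram, \emph{The lower $p$-series of analytic pro-$p$ groups and Hausdorff dimension}, arXiv:2402.06876.

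\bibitem{HeKlTh25} I.~de las Heras, B.~Klopsch and A.~Thillaisundaram, \emph{On the Hausdorff spectra of free pro-$p$ groups and certain $p$-adic analytic groups}, arXiv:2505.16417.

\bibitem{Ja06} A.~Jaikin-Zapirain, \emph{On linearity of finitely generated $R$-analytic groups}, Math. Z. \textbf{253} (2006), 333--345; arXiv:math/0302017.

\bibitem{KlThZu19} B.~Klopsch, A.~Thillaisundaram and A.~Zugadi-Reizabal, \emph{Hausdorff dimensions in $p$-adic analytic groups}, Israel J. Math. \textbf{231} (2019), 1--23.

\bibitem{Lu88} A.~Lubotzky, \emph{A group theoretic characterization of linear groups}, J. Algebra \textbf{113} (1988), 207--214.

\bibitem{MaKaSo76} W.~Magnus, A.~Karrass and D.~Solitar, \emph{Combinatorial group theory}, 2nd ed., Dover, New York, 1976.

\bibitem{Ma86} H.~Matsumura, \emph{Commutative ring theory}, Cambridge University Press, Cambridge, 1986.

\bibitem{PySe07} L.~Pyber and D.~Segal, \emph{Finitely generated groups with polynomial index growth}, J. Reine Angew. Math. \textbf{612} (2007), 173--211.

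\bibitem{Se96} D.~Segal, \emph{A footnote on residually finite groups}, Israel J. Math. \textbf{94} (1996), 1--5.

\bibitem{Ze92} E.~I.~Zelmanov, \emph{On periodic compact groups}, Israel J. Math. \textbf{77} (1992), 83--95.

\end{thebibliography}

\end{document}
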